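# Upper Limits on the Acceleration of a Quantum Evolution beyond the Variance of the Driving

Claude

*Autonomous unpublished manuscript*

## Abstract

The acceleration of a pure state in projective Hilbert space cannot exceed the standard deviation of $\dot H$, the time derivative of the Hamiltonian. This limit and its later refinements rest on second moments. We show that the first moment of $\dot H$ also limits how far a state can be driven. For any finite-dimensional driven system, the Bures angle $\Theta$ covered in a time $T$ obeys $\Theta^2\le 2TE/\hbar$. Here $E$ is the initial mean energy above the ground level plus the time integral of $\langle\dot H\rangle-\lambda_{\min}(\dot H)$. This is a Margolus-Levitin bound for arbitrary driving, and its constant cannot be improved by more than a factor $4/\pi$. A second inequality controls one part of $\dot H$ through its variance and the rest through its mean. It contains the finite-time form of the known limit, and it is asymptotically exact in an example where integrating any pointwise acceleration bound gives no information. Finally, we extend the pointwise limit to mixed states and Lindblad dynamics, where the variance is replaced by the quantum Fisher information and noise adds a friction term. A qubit in a magnetic field illustrates the results.

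## I. Introduction

The time needed to change a quantum state is constrained by two classic inequalities. With $\hbar=1$, a stationary Hamiltonian $H$ can take a pure state to an orthogonal one in a time $T$ only if

$$
T\sigma_H\ge\frac{\pi}{2}\qquad\text{and}\qquad T\mu_H\ge\frac{\pi}{2}. \tag{1}
$$

The first is the Mandelstam-Tamm (MT) bound [1], with $\sigma_H$ the standard deviation of the energy. The second is the Margolus-Levitin (ML) bound [2], with $\mu_H$ the mean energy above the ground level. Neither implies the other.

For a driven system, one can also ask how quickly the speed changes. Alsing and Cafaro [3] and, independently, Pati [4] proved that the acceleration of a pure state is at most $\sigma_{\dot H}$. This is the second-order counterpart of the MT bound. It has since been sharpened and generalized [4–8], always in terms of second or higher moments. No counterpart of the ML bound has appeared. Indeed, the natural extensions of the ML bound itself to driven systems are false [9–11]. In addition, Ref. [4] asks for an acceleration limit for open systems.

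We present three results:

[i] A bound on the distance travelled in terms of the **mean** of $\dot H$, valid for every time-dependent Hamiltonian and every initial state (Eq. (8)).

[ii] A bound that combines the mean and the variance (Eq. (15)). It contains the finite-time form of the Alsing-Cafaro limit and can improve on it by an unbounded factor.

[iii] A pointwise limit for mixed states under Lindblad dynamics (Eq. (22)). It contains the bounds of Refs. [3, 4] as its pure, closed case.

Results [i] and [ii] are the main contribution and, to our knowledge, have no precedent for general noncommuting driving. Result [iii] adapts a balance equation from quantum metrology [12, 13].

The paper is organized as follows. Section II reviews the known limits. Section III derives [i] and [ii] and examines their tightness. Section IV treats open systems and the single qubit. Section V contains concluding remarks, and two technical steps are placed in the Appendices.

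## II. Known limits for driven quantum systems

In this section we fix the notation, recall the variance bound, and describe the obstruction to a bound based on the mean.

### A. Distance, speed, and acceleration

The Hilbert space has finite dimension $d\ge2$, and $H(t)$ is continuously differentiable on $[0,T]$. For a Hermitian operator $X$ at time $t$, let $\langle X\rangle\overset{\text{def}}{=}\mathrm{tr}[\rho(t)X]$ and

$$
\Delta X\overset{\text{def}}{=}X-\langle X\rangle,\qquad
\sigma_X\overset{\text{def}}{=}\langle(\Delta X)^2\rangle^{1/2},\qquad
\mu_X\overset{\text{def}}{=}\langle X\rangle-\lambda_{\min}(X), \tag{2}
$$

where $\lambda_{\min}$ is the smallest eigenvalue. The distance travelled is the Bures angle

$$
\Theta\overset{\text{def}}{=}\arccos\mathrm{tr}\sqrt{\rho(0)^{1/2}\rho(T)\rho(0)^{1/2}}.
$$

We use three standard facts [14]. The Bures angle is a metric that does not increase under partial traces. For pure states it equals the Fubini-Study angle $\arccos|\langle\psi(0)|\psi(T)\rangle|$. It satisfies $\Theta\le\int_0^Tv\,dt$, where $v$ is the Bures speed.

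For a pure state of a closed system, $v=\sigma_H$. The acceleration is $a\overset{\text{def}}{=}\dot v$.

### B. Alsing and Cafaro's 2023 bound and its refinements

For pure states of closed systems, Ref. [3] proves $a^2\le\sigma_{\dot H}^2$. Pati [4] keeps the commutator term of the uncertainty relation and obtains

$$
a^2+\frac{|\langle[H,\dot H]\rangle|^2}{4v^2}\le\sigma_{\dot H}^2 . \tag{3}
$$

Integrating $a\le\sigma_{\dot H}$ twice gives the finite-time form

$$
\Theta\le T\sigma_{H(0)}+\int_0^T(T-t)\,\sigma_{\dot H}\,dt . \tag{4}
$$

References [6, 7] bound $\dot\sigma_X$ for a general observable $X$, and Refs. [6, 8] do so in open systems. For a mixed state, however, $\sigma_H$ is not the speed. Those results therefore concern fluctuations and not the acceleration of the state.

### C. The obstruction to a Margolus-Levitin bound

For stationary Hamiltonians, the sharp ML bound is known at every angle [15]. It extends to Hamiltonians that commute at different times [16]. The general extension proposed in Ref. [9] was shown to be incorrect in Ref. [10].

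Hörnedal and Sönnerborn [11] then ruled out every bound based on the time average of $\mu_{H(t)}$. They exhibit qubits that cover any prescribed angle with $\mu_{H(t)}$ constant and $T\mu_H$ arbitrarily small. A recent account concludes that the ML bound has no canonical extension to driven systems [17].

## III. Upper bounds from the mean of the driving

We first identify the quantity that replaces the mean energy. We then derive [i] and [ii] and compare them with Eq. (4). The system is closed throughout this section.

### A. Background motivation

Let $U(t)$ be the propagator and let $K(t)\overset{\text{def}}{=}U^\dagger HU$ be the Hamiltonian in the Heisenberg picture. Then

$$
\dot U=-iUK,\qquad \dot K=U^\dagger\dot HU . \tag{5}
$$

The second relation says that $K(t)$ is $H(0)$ plus a sum of increments. The Alsing-Cafaro limit is the triangle inequality for the standard deviation of this sum. Adding up the means in the same way suggests the quantity

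$$
E(t)\overset{\text{def}}{=}\mu_{H(0)}+\int_0^t\mu_{\dot H(s)}\,ds . \tag{6}
$$

For a stationary Hamiltonian, $E$ is the energy that appears in the ML bound.

Now subtract from $H(t)$ the scalar $\lambda_{\min}(H(0))+\int_0^t\lambda_{\min}(\dot H)\,ds$. This changes only a global phase, and afterwards

$$
\lambda_{\min}(K(0))=0,\qquad \dot K\ge0,\qquad E(t)=\mathrm{tr}[\rho(0)K(t)] . \tag{7}
$$

The operator inequality $\dot K\ge0$ constrains all initial vectors at once. We exploit this by following the least favorable initial vector at each time, a device borrowed from the Hopf-Lax formula of Hamilton-Jacobi theory.

### B. Upper bound: General case

**Result [i].** *For every initial state and every continuously differentiable $H(t)$,*

$$
\boxed{\;\frac{\Theta^2}{2}\le T\,E(T)=T\left[\mu_{H(0)}+\int_0^T\mu_{\dot H}\,dt\right].\;} \tag{8}
$$

It suffices to consider a pure initial state $\psi_0$. A mixed state can be purified and evolved with $H\otimes I$, which leaves $E$ unchanged and cannot decrease $\Theta$. We also assume the normalization (7).

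We begin with a smoothed version of the squared distance. Fix $0<\delta<1$. For $F\in[0,1]$, put

$$
w\overset{\text{def}}{=}\delta+(1-\delta)F,\qquad
\theta\overset{\text{def}}{=}\arccos\sqrt w,\qquad
g(F)\overset{\text{def}}{=}\frac{\theta^2}{2}.
$$

The function $g$ is continuously differentiable on $[0,1]$, with $g(1)=0$ and

$$
g'=-\frac{(1-\delta)\,\theta}{2\sqrt{w(1-w)}},
$$

understood as a limit at $F=1$. Since $1-w=(1-\delta)(1-F)$, we have

$$
2F(1-F)\,g'(F)^2=\frac{(1-\delta)F}{w}\,g(F)\le g(F). \tag{9}
$$

For a unit vector $u$ and $0<t\le T$, let $z\overset{\text{def}}{=}\langle u|U(t)|u\rangle$ and $F\overset{\text{def}}{=}|z|^2$. Define

$$
\Phi(t,u)\overset{\text{def}}{=}\langle u|K(t)|u\rangle-\frac{g(F)}{t},\qquad
\phi(t)\overset{\text{def}}{=}\min_{\|u\|=1}\Phi(t,u). \tag{10}
$$

We shall show that $\phi$ is nondecreasing.

Fix $t$ and let $u$ be a minimizer. Put $Q\overset{\text{def}}{=}I-|u\rangle\langle u|$ and

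$$
\xi_+\overset{\text{def}}{=}\bar z\,QUu,\qquad \xi_-\overset{\text{def}}{=}z\,QU^\dagger u .
$$

Unitarity gives $\|\xi_\pm\|^2=F(1-F)$. Vary $u$ in a direction $\chi\perp u$. To first order, $\langle u|K|u\rangle$ changes by $2\,\mathrm{Re}\langle\chi|Ku\rangle$ and $F$ changes by $2\,\mathrm{Re}\langle\chi|\xi_++\xi_-\rangle$. Minimality therefore requires

$$
QKu=\frac{g'(F)}{t}\,(\xi_++\xi_-). \tag{11}
$$

Next, differentiate in time with $u$ held fixed. By Eq. (5),

$$
\partial_tz=-i\langle u|UK|u\rangle=-iz\langle u|K|u\rangle-i\langle QU^\dagger u|QKu\rangle .
$$

The first term does not affect $|z|^2$. Using Eq. (11), we obtain

$$
\partial_tF=2\,\mathrm{Im}\langle\xi_-|QKu\rangle=\frac{2g'(F)}{t}\,\mathrm{Im}\langle\xi_-|\xi_+\rangle . \tag{12}
$$

The Hamiltonian has dropped out of this expression. The Schwarz inequality and Eq. (9) give $|g'(F)\,\partial_tF|\le g(F)/t$. Hence, at every minimizer,

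$$
\partial_t\Phi=\langle u|\dot K|u\rangle+\frac{g(F)}{t^2}-\frac{g'(F)\,\partial_tF}{t}\ \ge\ \langle u|\dot K|u\rangle\ \ge\ 0 . \tag{13}
$$

The function $\Phi$ is continuously differentiable and the unit sphere is compact, so $\phi$ is locally Lipschitz on $(0,T]$. Suppose $\phi$ is differentiable at an interior time $t$, with minimizer $u$. The nonnegative function $\Phi(\cdot,u)-\phi$ vanishes at $t$, so $\dot\phi(t)=\partial_t\Phi(t,u)\ge0$. This holds for almost every $t$, and thus $\phi$ is nondecreasing.

As $t\to0$, we have $1-F=O(t^2)$ uniformly in $u$. Therefore $g(F)/t\to0$ uniformly, and $\phi(0^+)=\lambda_{\min}(K(0))=0$. It follows that $\Phi(T,\psi_0)\ge\phi(T)\ge0$, which reads $g(\cos^2\Theta)\le TE(T)$. Letting $\delta\to0$ proves Eq. (8).

Two consequences are immediate. First, suppose the system starts at rest in a ground state of $H(0)$, and that $\mu_{\dot H}\le A$ at all times. Then

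$$
T\ge\frac{\Theta}{\sqrt{2A}}, \tag{14}
$$

however large $\sigma_{\dot H}$ may be. This is the ML counterpart of the acceleration limit.

Second, suppose the system starts in a ground state and $\dot H\ge0$. The work $W=\int_0^T\langle\dot H\rangle\,dt$ is then at least $E(T)$, so $W\ge\Theta^2/(2T)$.

### C. Upper bound: Variance and mean combined

Equations (4) and (8) treat all of $\dot H$ in the same way. We now split it into two parts.

**Result [ii].** *Let $\dot H=B+P$, where $B(t)$ and $P(t)$ are continuous and Hermitian, and $P\ge0$. Define*

$$
\ell\overset{\text{def}}{=}T\sigma_{H(0)}+\int_0^T(T-t)\,\sigma_B\,dt,
$$

$$
\epsilon^2\overset{\text{def}}{=}\left[2T+T^2\mu_{H(0)}+\int_0^T(T-t)^2\mu_B\,dt\right]\int_0^T\langle P\rangle\,dt .
$$

*If $\epsilon<1$, then*

$$
\boxed{\;\Theta\le\frac{\ell}{1-\epsilon}+\arcsin\epsilon .\;} \tag{15}
$$

The choice $P=0$ gives exactly Eq. (4). The best decomposition is therefore never worse than the known bound.

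As before, we may take the state to be pure. This time we subtract from $H$ the scalar $\langle H(0)\rangle+\int_0^t\langle B\rangle\,ds$ and call the result $\tilde H$. Then $\tilde H(0)=\Delta H(0)$ and $\partial_t\tilde H=\Delta B+P$. Let $V(t,s)$ be the propagator of $\tilde H$, and let $\psi(t)=V(t,0)\psi_0$.

Differentiating the Schrödinger equation gives $\ddot\psi=-i\tilde H\dot\psi-i(\Delta B+P)\psi$. Its solution is

$$
\dot\psi(t)=-iV(t,0)\,\Delta H(0)\,\psi_0-i\int_0^tV(t,s)\,(\Delta B+P)\,\psi(s)\,ds . \tag{16}
$$

We isolate the displacement caused by $P$ by defining

$$
G(t,s)\overset{\text{def}}{=}\int_s^tV(r,s)\,dr,\qquad
x(t)\overset{\text{def}}{=}-i\int_0^tG(t,s)P(s)\psi(s)\,ds .
$$

The derivative $\dot x$ is the $P$ term of Eq. (16). Hence $y\overset{\text{def}}{=}\psi-x$ satisfies $y(0)=\psi_0$ and

$$
\|\dot y(t)\|\le\sigma_{H(0)}+\int_0^t\sigma_B\,ds,\qquad\text{so that}\qquad \int_0^T\|\dot y\|\,dt\le\ell . \tag{17}
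$$

To estimate $x$, we use an identity derived in Appendix A. With $G=G(t,s)$ and $G_0=G(t,0)$,

$$
\int_0^tG\,(\Delta B+P)\,G^\dagger\,ds=i(G_0-G_0^\dagger)-G_0\,\Delta H(0)\,G_0^\dagger . \tag{18}
$$

We have $\|G(t,s)\|\le t-s$, $\Delta B\ge-\mu_B$, and $\Delta H(0)\ge-\mu_{H(0)}$. Therefore

$$
\int_0^tGPG^\dagger\,ds\le\left[2t+t^2\mu_{H(0)}+\int_0^t(t-s)^2\mu_B\,ds\right]I . \tag{19}
$$

For any unit vector $\chi$, positivity of $P$ and the Schwarz inequality give

$$
|\langle\chi|x(t)\rangle|^2\le\int_0^t\langle\chi|GPG^\dagger|\chi\rangle\,ds\int_0^t\langle P\rangle\,ds\le\epsilon^2 .
$$

Thus $\|x(t)\|\le\epsilon$ and $\|y(t)\|\ge1-\epsilon$ on $[0,T]$.

The ray through $y$ moves with Fubini-Study speed at most $\|\dot y\|/\|y\|$. By Eq. (17), it ends within an angle $\ell/(1-\epsilon)$ of $\psi_0$. The unit vector $\psi(T)$ lies within a distance $\epsilon$ of $y(T)$, so the angle between their rays is at most $\arcsin\epsilon$. The triangle inequality completes the proof of Eq. (15).

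### D. Tightness and comparison with the variance bound

*The constant.* Take a two-level system with excited-state population $p=\sin^2(\Theta/2)$. It has covered the angle $\Theta$ once its relative phase reaches $\pi$. For a stationary Hamiltonian, this happens when

$$
TE=\pi\sin^2(\Theta/2)\le\frac{\pi\Theta^2}{4}.
$$

So Eq. (8) is tight within a factor $\pi/2$ at every angle. At $\Theta=\pi/2$ the example has $TE=(2/\pi)\Theta^2$. The best constant $c$ in $TE\ge c\,\Theta^2$ therefore satisfies

$$
\frac12\le c\le\frac{2}{\pi}. \tag{20}
$$

Likewise, the ramp $H=(At/p)|1\rangle\langle1|$ has $\mu_{\dot H}=A$ and covers the angle $\Theta$ when $AT^2=2\pi\sin^2(\Theta/2)$. Equation (14) thus gives the minimal time within a factor $\sqrt\pi$.

*The form of the bound.* Replacing $\sigma$ by $\mu$ in Eq. (4) would suggest a bound in terms of $\int_0^TE\,dt$ instead of $TE(T)$. No such bound exists. Consider the qubit path $\psi(s)=e^{-is\hat\sigma_y}|0\rangle$ with $0\le s\le\pi/2$, where $\hat\sigma_y$ is a Pauli matrix. Up to a phase, this path is generated by

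$$
h(s)=\hat\sigma_y+M\big(I-|\psi(s)\rangle\langle\psi(s)|\big)+\frac{2}{M}I,\qquad M>0.
$$

This operator has positive trace and determinant $1+4/M^2$, so it is positive definite. Its mean is $\langle h\rangle=2/M$.

Reparametrize time by $\dot s=e^{\Lambda s}$ with $s(0)=0$, so that $H=e^{\Lambda s}h(s)$. For large $\Lambda$ we have $\dot H=e^{2\Lambda s}(\Lambda h+h')\ge0$, and hence $E(t)\le\langle H(t)\rangle$. Consequently $\int_0^TE\,dt\le\pi/M$. This tends to zero as $M\to\infty$, while $\Theta=\pi/2$.

*The gain over Eq. (4).* Consider a three-level system with $0<\eta\le1/2$ and

$$
H(t)=At\left(|0\rangle\langle1|+|1\rangle\langle0|+\eta^{-2}|2\rangle\langle2|\right),\qquad
\psi_0=\sqrt{1-\eta^3}\,|0\rangle+\eta^{3/2}|2\rangle .
$$

Fix $AT^2\le\pi$. As $\eta\to0$, the true angle tends to $AT^2/2$. The moments of $\dot H$ are constant in time, with $\sigma_{\dot H}\ge A\eta^{-1/2}$ and $\mu_{\dot H}=A(1+\eta)$.

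For Eq. (15), choose $P=A\eta^{-2}|2\rangle\langle2|$. Then $\sigma_B\le A$, $\mu_B=A$, and $\epsilon^2=\eta AT^2(2+AT^2/3)$. The three bounds compare as follows.

| Bound | Upper limit on $\Theta$ as $\eta\to0$ |
|---|---|
| Eq. (4), from Refs. [3, 4] | diverges as $\eta^{-1/2}$ |
| Eq. (8) | tends to $\sqrt{2A}\,T$ |
| Eq. (15) | tends to $AT^2/2$, the exact value |

In this example $v=t\,\sigma_{\dot H}$, so the pointwise bound $a\le\sigma_{\dot H}$ holds with equality. It is the length of the path that diverges. No refinement of the pointwise bound, once integrated, can therefore reproduce Eq. (8) or Eq. (15).

## IV. Upper bound on the acceleration of mixed states and open systems

We now return to the pointwise limit and drop the assumptions of purity and isolation.

### A. Upper bound: Markovian case

Let the state obey the Lindblad equation [18]

$$
\dot\rho=\mathcal L\rho=-i[H,\rho]+\sum_k\Big(J_k\rho J_k^\dagger-\tfrac12\{J_k^\dagger J_k,\rho\}\Big),
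$$

with $H(t)$ and $J_k(t)$ continuously differentiable. Let $\Pi$ project onto the kernel of $\rho$. A Hermitian operator $X$ with $\Pi X\Pi=0$ can be written uniquely as $X=S_X\rho+\rho S_X$, with $S_X$ Hermitian and $\Pi S_X\Pi=0$. In an eigenbasis of $\rho$ with eigenvalues $p_j$, its Bures norm is

$$
\|X\|_\rho^2\overset{\text{def}}{=}\langle S_X^2\rangle=\frac12\sum_{p_j+p_k>0}\frac{|X_{jk}|^2}{p_j+p_k}. \tag{21}
$$

The speed is $v=\|\dot\rho\|_\rho$. Write $S$ and $R$ for the operators $S_X$ belonging to $X=\dot\rho$ and $X=\dot{\mathcal L}\rho$, respectively. Appendix B shows that, except at finitely many times, both exist and $S$ is differentiable.

**Result [iii].** *Except at finitely many times, and whenever $v>0$,*

$$
\boxed{\;(a+\Gamma v)^2+\frac{|\langle[S,R]\rangle|^2}{4v^2}\le\|\dot{\mathcal L}\rho\|_\rho^2,\;}
\qquad
\Gamma\overset{\text{def}}{=}\frac{1}{2v^2}\sum_k\big\langle[S,J_k]^\dagger[S,J_k]\big\rangle\ge0 . \tag{22}
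$$

We follow the calculation of the Fisher information flow in Refs. [12, 13], with a shift of the time origin playing the role of the estimated parameter.

Since $\mathrm{tr}(S\dot\rho)=2v^2$, we can write $v^2=\mathrm{tr}(S\dot\rho)-\mathrm{tr}(\rho S^2)$. On differentiation, the terms containing $\dot S$ cancel, because $\dot\rho=S\rho+\rho S$. Using $\ddot\rho=\mathcal L\dot\rho+\dot{\mathcal L}\rho$, we find

$$
2va=\mathrm{tr}(S\ddot\rho)-\mathrm{tr}(\dot\rho S^2)
=2\,\mathrm{Re}\langle SR\rangle-\big\langle\mathcal L^\dagger(S^2)-\{\mathcal L^\dagger S,S\}\big\rangle .
$$

Expanding the last operator gives Lindblad's identity [18],

$$
\mathcal L^\dagger(S^2)-\{\mathcal L^\dagger S,S\}=\sum_k[S,J_k]^\dagger[S,J_k]. \tag{23}
$$

Hence $\mathrm{Re}\langle SR\rangle=v(a+\Gamma v)$. Also, $|\mathrm{Im}\langle SR\rangle|=|\langle[S,R]\rangle|/2$. The Schwarz inequality $|\langle SR\rangle|^2\le v^2\langle R^2\rangle$ then yields Eq. (22).

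Equality holds along every trajectory of a generator $\mathcal L=\lambda(t)\mathcal L_0$ with $\lambda>0$, since $R$ is then a real multiple of $S$.

Suppose now that the noise is stationary, so that $\dot{\mathcal L}\rho=-i[\dot H,\rho]$. Let $q_{\dot H}$ denote the Bures norm of this operator. Then $4q_{\dot H}^2$ is the quantum Fisher information of $\rho$ with respect to $\dot H$. Inserting $-i[\Delta\dot H,\rho]$ into Eq. (21) and using $|p_j-p_k|\le p_j+p_k$ gives $q_{\dot H}\le\sigma_{\dot H}$. Therefore

$$
a\le q_{\dot H}-\Gamma v\le\sigma_{\dot H}. \tag{24}
$$

The upper limit of Ref. [3] thus survives any stationary Markovian noise. It is strictly improved for every state of full rank, unless $\dot H$ is a multiple of the identity.

For a pure state of a closed system, $\Gamma=0$, $S\psi=-i\Delta H\psi$, and $R\psi=-i\Delta\dot H\psi$. Equation (22) then reduces to Eq. (3). For $\dot{\mathcal L}=0$, it says that the speed cannot increase, as is known for classical Markov processes [19].

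The friction coefficient $\Gamma$ can be bounded independently of the state. Suppose the stationary noise is the sum of a depolarizing term $\gamma(I/d-\rho)$ and any other Lindblad dissipator. Let $S_0$ be the traceless part of $S$. The depolarizing term contributes $\gamma[S_0^2+(\mathrm{tr}S_0^2)I/d]$ to Eq. (23), and the other term contributes a positive operator.

Since $\langle S\rangle=0$, we have $v^2=\sigma_S^2\le\langle S_0^2\rangle$. If $s_\pm$ are the extreme eigenvalues of $S_0$, we also have $\mathrm{tr}S_0^2\ge(s_+-s_-)^2/2\ge2v^2$. It follows that

$$
\Gamma\ge\gamma_d\overset{\text{def}}{=}\frac{d+2}{2d}\,\gamma .
$$

For an initial state of full rank and $q_{\dot H}\le A$, integrating Eq. (24) gives

$$
v(t)\le\frac{A}{\gamma_d}+\left[v(0)-\frac{A}{\gamma_d}\right]e^{-\gamma_dt}. \tag{25}
$$

The terminal speed $A/\gamma_d$ does not depend on how large $H$ becomes. Related behavior of the Fisher information of a depolarized spin was noted qualitatively in Ref. [13].

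### B. Upper bound: Arbitrary environment

The finite-time bounds need no Markov approximation. Let the system and a finite-dimensional environment evolve under $H(t)\otimes I+H'$, where $H'$ is any stationary joint Hamiltonian. The derivative of the total Hamiltonian is $\dot H\otimes I$, and its moments depend only on the reduced state. Moreover, the angle covered by the system is at most the angle covered by the joint state.

If the joint state is initially stationary, for example a Gibbs state, its initial speed vanishes. Equation (24) applied to the joint state then gives $\Theta\le\int_0^T(T-t)\sigma_{\dot H}\,dt$.

If the joint state is initially a ground state, Eq. (8) gives in addition

$$
\Theta^2\le2T\int_0^T\mu_{\dot H}\,dt . \tag{26}
$$

Neither bound involves the coupling strength or the size of the environment.

### C. Upper bound: Single-qubit case

Let $\rho=(I+\mathbf r\cdot\vec\sigma)/2$ and $H=\mathbf m\cdot\vec\sigma$. Consider first a pure state without noise, and let $\vartheta$ be the angle between $\mathbf r$ and $-\dot{\mathbf m}$. Then

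$$
\sigma_{\dot H}=|\dot{\mathbf m}|\sin\vartheta,\qquad \mu_{\dot H}=|\dot{\mathbf m}|(1-\cos\vartheta).
$$

If the field is ramped from zero along a fixed axis at a constant rate $b$, the angle $\vartheta$ is conserved. Equations (4) and (8) become, respectively,

$$
\Theta\le\tfrac12bT^2\sin\vartheta,\qquad \Theta\le2\sqrt b\,T\sin(\vartheta/2).
$$

The second is stronger once $bT^2\cos^2(\vartheta/2)>4$. The mean can thus be the better constraint even in two dimensions.

Next, add depolarization at a rate $\gamma$, so that $\dot{\mathbf r}=2\mathbf m\times\mathbf r-\gamma\mathbf r$. For $r=|\mathbf r|<1$, Eqs. (21) and (24) and the bound $\Gamma\ge\gamma$ give

$$
v^2=|\mathbf m\times\mathbf r|^2+\frac{\gamma^2r^2}{4(1-r^2)},\qquad
a\le|\dot{\mathbf m}\times\mathbf r|-\gamma v . \tag{27}
$$

Take a field of fixed direction perpendicular to $\mathbf r$, with growing magnitude $m$. Direct differentiation yields

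$$
va=m\dot m r^2-\gamma v^2-\frac{\gamma^3r^4}{4(1-r^2)^2}.
$$

For large $m$, at fixed $\dot m$ and $0<r<1$, this gives $a=\dot mr-\gamma v+O(1/m)$. The inequality in Eq. (27) is therefore asymptotically saturated. The variance bound would give only $a\le\dot m$, missing both the factor $r$ and the friction.

## V. Concluding remarks

We have shown that the acceleration limit of Alsing and Cafaro has a counterpart based on the mean of $\dot H$ (Eqs. (8) and (14)). It provides a Margolus-Levitin bound for arbitrary driving. It is compatible with the counterexamples of Ref. [11] because it uses the accumulated quantity $E(T)$ in place of the instantaneous energy.

We also obtained a single inequality that contains the finite-time variance bound and remains informative when the variance diverges (Eq. (15)). Finally, we extended the pointwise limit to mixed states and Lindblad dynamics (Eq. (22)), which answers the question raised in Ref. [4].

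Two points remain open. We have not determined the best constant in Eq. (20), and in particular we do not know whether the sharp stationary bound of Ref. [15] holds with $E(T)$ as the energy. Our proofs also assume finite dimension, although no constant in Eqs. (8) and (15) depends on it.

## Appendix A: Derivation of Eq. (18)

Fix $t$. From $\partial_sV(r,s)=iV(r,s)\tilde H(s)$, we have $\partial_sG=-I+iG\tilde H$. Hence

$$
\partial_s(G\tilde HG^\dagger)=G(\partial_s\tilde H)G^\dagger-\tilde HG^\dagger-G\tilde H,
$$

$$
\partial_s\big[i(G^\dagger-G)\big]=\tilde HG^\dagger+G\tilde H .
$$

Add these relations and integrate over $s\in[0,t]$. Since $G(t,t)=0$, $\tilde H(0)=\Delta H(0)$, and $\partial_s\tilde H=\Delta B+P$, the result is Eq. (18).

## Appendix B: Existence and regularity of $S$ and $R$

Let $N(t,s)$ be the invertible propagator generated by $-iH-\frac12\sum_kJ_k^\dagger J_k$. The jump terms in the Lindblad equation are positive, so $\rho(t)\ge N(t,s)\rho(s)N(t,s)^\dagger$ for $t\ge s$. The rank of $\rho$ is therefore nondecreasing and changes at most $d-1$ times.

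Consider an interior time $t$ of an interval of constant rank. For $\chi\in\ker\rho(t)$, the nonnegative function $\langle\chi|\rho(\cdot)|\chi\rangle$ has a minimum at $t$. Hence $\Pi\dot\rho\,\Pi=0$, and $S$ exists.

By the Lindblad equation, this condition reads $\sum_k\Pi J_k\rho J_k^\dagger\Pi=0$, which forces $\Pi J_k\rho=0$ for every $k$. Consequently

$$
\Pi(\dot{\mathcal L}\rho)\Pi=\sum_k\Pi\big(\dot J_k\rho J_k^\dagger+J_k\rho\dot J_k^\dagger\big)\Pi=0,
$$

and $R$ exists as well.

Finally, $S$ is obtained by applying to $\dot\rho$ the Moore-Penrose inverse of the map $Y\mapsto Y\rho+\rho Y$. This map has constant rank on the interval, so its Moore-Penrose inverse depends smoothly on it. Since $\rho$ is twice continuously differentiable, $S$ is continuously differentiable.
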